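\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{fullpage}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\dHSk}{$d$-\textsc{hitting set}$(k)$\xspace}
\newcommand{\dSPk}{$d$-\textsc{set packing}$(k)$\xspace}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Scan}{\textnormal{\textsc{Scan}}}
\newcommand{\problembox}[3]{%
\noindent\fbox{\parbox{0.97\textwidth}{#1\hfill\textbf{Parameter:} $k$.\\
\textbf{Input:} #2\\
\textbf{Question:} #3}}\par\vspace{0.3cm}}

\title{First missed, always kept: A short proof of the logspace kernels for hitting and packing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

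\begin{abstract}
Fafianie and Kratsch (MFCS 2015) proved that an instance of \dHSk with $m$ sets can be reduced to at most $(k+1)^d$ sets in logarithmic space and $\Oh(m^{d+2})$ time. We give a simpler proof. The kernel is defined by a single recursion, its size bound is part of the definition, and correctness comes down to one count: the first input set missed by any $k$ given elements is always kept. No flowers or intermediate instances are needed. The same count yields their logspace kernel for \dSPk and their linear-time kernels for both problems.
\end{abstract}

\section{Introduction}

A \emph{kernelization} shrinks an instance of a hard problem to a size that depends only on a parameter, without changing the answer. For \dHSk, where $k$ elements have to meet all members of a family $\F$ of sets of size at most $d$, it is classical that $\Oh(k^d)$ sets suffice. The usual algorithms edit the family step by step, so that each decision depends on those made before. This is a problem in logarithmic space, where earlier decisions cannot be stored.

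Cai et al.~\cite{CCDF} overcame this obstacle for \textsc{vertex cover}, and Fafianie and Kratsch~\cite{FK} did so for every fixed $d$. Their main theorem~\cite[Theorem~1]{FK} gives a logspace kernelization for \dHSk with at most $(k+1)^d$ sets and running time $\Oh(|\F|^{d+2})$. The proof passes the input through $d+1$ filters, each of which establishes a degree invariant for the next. The invariant is used to show that every discarded set contains the core of a \emph{flower} in the sense of H\aa{}stad et al.~\cite{HJP}, and an induction over the prefixes of the input shows that consecutive layers are equivalent. For \dSPk a second, stronger induction is needed, and the linear-time kernels take two more.

The shortest alternative that we know in the literature replaces heavily used cores by single sets. Degree arguments of this kind go back at least to Damaschke~\cite{Dam}, and parallel versions are due to Chen et al.~\cite[Section~3]{CFH} and Bannach et al.~\cite{BST}. One works in rounds, one for each core size, and shows that a round both preserves the small hitting sets and establishes the degree bound on which the next round relies. A final size test leaves at most $k^d$ sets, not necessarily from the input, and composing the rounds gives a logspace algorithm.

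Both routes justify a chain of changes to the instance. We argue instead about a single set that stays. Our rule is the following.
\begin{quote}
For each element $x$, recursively reduce the list of sets that contain $x$. Among the sets that survive at every one of their elements, keep the first $1+k+\dots+k^d$.
\end{quote}
Suppose that $F$ is the \emph{first} set missed by some $k$-element set $S$. By induction $F$ survives at each of its elements. Every competitor ahead of $F$ has survived at an element of $S$, and each such element has at most $1+k+\dots+k^{d-1}$ survivors. This leaves a place for $F$.

That is all the combinatorics we need. There is no invariant to establish, since every list is cut to length by definition, and there is no intermediate instance whose equivalence must be checked. The recursion has depth $d$ and reads only the original input, so it runs in logarithmic space as it stands. We obtain the theorem of Fafianie and Kratsch in full, including the fact that the output is a subfamily with the same small hitting sets, and the selection of the sets is faster by a factor $|\F|$. Their set packing kernel and their two linear-time kernels follow from the same lemma. We do not revisit their applications to graph problems.

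Several ingredients are known. Counting the supersets of a core $C$ through the cores $C\cup\{x\}$ with $x\in S$ is the step behind the flower lemma and the degree arguments above, and recomputing decisions instead of storing them is the method of~\cite{FK}. Closest to our rule is the dynamic kernel of Bannach et al.~\cite{BHRT}, which already has $\sum_{i=0}^d k^i$ sets and, using generalized flowers, maintains a collection of needed supersets for each core. Our definition can be read as a static relative of it in which the input order makes all choices. Preserving the first set that avoids each $S$ amounts to being a \emph{min representative family}~\cite{FLPS,Mon} with positions as weights; the same ordered condition appears in the skew version of Bollob\'as' theorem~\cite{Fra}. Our contribution is to take this property as the induction hypothesis, which makes the remaining machinery unnecessary.

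\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:first} contains the rule and the one combinatorial lemma. The main theorem is proved in Section~\ref{sec:hs}. Sections~\ref{sec:sp} and~\ref{sec:lin} draw the consequences for set packing and for linear time, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Set families.}
Throughout, $d\geq 1$ is a constant and $U=\{1,\dots,n\}$. A family $\F$ is given as a list $F_1,\dots,F_m$ of subsets of $U$ with at most $d$ elements each. Repetitions are allowed, and we write $|\F|=m$. A set \emph{avoids} $S$ if it is disjoint from $S$. A \emph{$k$-hitting set} of $\F$ is a set of at most $k$ elements that no member of $\F$ avoids. A \emph{$k$-packing} consists of $k$ distinct, pairwise disjoint members of $\F$.

\paragraph{Parameterized complexity.}
A \emph{kernelization} is a polynomial-time algorithm that turns an instance with parameter $k$ into one with the same answer whose size and parameter are bounded by a computable function of $k$. As in~\cite{FK}, an operation on a word of $\Oh(\log(n+m))$ bits counts as one step. A \emph{logspace} algorithm has a read-only input, a write-only output, and a constant number of words of memory. We assume that $k$ fits in a word; for both of our problems a value $k>m$ can be lowered to $m+1$ without changing the answer.

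\section{Keeping the first missed set}\label{sec:first}

Fix an integer $q\geq 0$. We want a short sublist of $\F$ that contains, for every set $S$ of at most $q$ elements, the first set avoiding $S$, if there is one. An initial segment of $\F$ will not do, because a single element may hit all of it. We therefore limit what each element can contribute before we truncate. Let
\[
 b_{d+1}=0\qquad\text{and}\qquad b_l=q\,b_{l+1}+1\quad\text{for } 0\leq l\leq d.
\]

\begin{definition}\label{def:K}
For $C\subseteq U$ we define $K(C)\subseteq\{1,\dots,m\}$ in order of decreasing $|C|$. If $|C|>d$, then $K(C)=\emptyset$. Otherwise, call an index $i$ a \emph{candidate} for $C$ if
\[
 C\subseteq F_i\qquad\text{and}\qquad i\in K(C\cup\{x\})\ \text{ for every } x\in F_i\setminus C,
\]
and let $K(C)$ consist of the $b_{|C|}$ smallest candidates, or of all candidates if there are fewer. The \emph{kept family} $\F^{(q)}$ is the sublist of all $F_i$ with $i\in K(\emptyset)$.
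\end{definition}

For example, let $\F$ be the edge list of a simple graph and $d=2$. Then $K(\{v\})$ marks the first $q+1$ edges at $v$, and we keep the first $q^2+q+1$ edges that are marked at both ends. This is a form of Buss' rule~\cite{BG}.

\begin{observation}\label{obs:size}
By definition, $\F^{(q)}$ has at most $b_0=1+q+\dots+q^d\leq(q+1)^d$ sets.
\end{observation}

\begin{lemma}\label{lem:first}
Let $S\subseteq U$ with $|S|\leq q$, and suppose that $i$ is the smallest index such that $F_i$ avoids~$S$. Then $i\in K(C)$ for every $C\subseteq F_i$. In particular, $F_i$ belongs to $\F^{(q)}$.
\end{lemma}

\begin{proof}
Otherwise, choose a maximal $C\subseteq F_i$ with $i\notin K(C)$. By maximality, $i$ is a candidate for~$C$. Let $j<i$ be another candidate. By the choice of $i$, the set $F_j$ contains some $x\in S$. Since $C\subseteq F_i$ avoids $S$, we have $x\in F_j\setminus C$ and hence $j\in K(C\cup\{x\})$. The number of candidates before $i$ is therefore at most
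\[
 \sum_{x\in S}|K(C\cup\{x\})|\;\leq\; q\,b_{|C|+1}\;=\;b_{|C|}-1 .
\]
Thus $i\in K(C)$, a contradiction.
\end{proof}

\section{Logspace kernel for Hitting Set}\label{sec:hs}

\problembox{\dHSk}{A ground set $U$, a family $\F$ of sets with at most $d$ elements of $U$ each, and an integer $k\geq 0$.}{Does $\F$ have a $k$-hitting set?}

Our kernel is $\F^{(k)}$. To compute it we transcribe Definition~\ref{def:K} into Algorithm~\ref{alg:scan}. The indices reported by an inner call are not written down. Each one is compared with the current index $i$ of the caller, and one bit records whether there was a match.

\begin{algorithm}[ht]
$c\leftarrow 0$\;
\For{$i=1,\dots,m$}{
  \If{$c<b_{|C|}$ and $C\subseteq F_i$}{
    \If{$\Scan(C\cup\{x\})$ reports $i$ for every $x\in F_i\setminus C$}{
      report $i$ and set $c\leftarrow c+1$\;
    }
  }
}
\caption{$\Scan(C)$ reports the members of $K(C)$ in increasing order.}
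\label{alg:scan}
\end{algorithm}

\begin{lemma}\label{lem:space}
Let $q$ fit in a constant number of words. Then $\F^{(q)}$ can be output in logarithmic space and $\Oh(m^{d+1})$ time. In logarithmic space and $\Oh(m^{d+2})$ time it can be output with its elements injectively renamed into a ground set of size at most $d\,b_0$.
\end{lemma}

\begin{proof}
Run $\Scan(\emptyset)$ and print $F_i$ whenever the outermost call reports $i$. The argument of a call at depth $l\geq 1$ is an $l$-element subset of an input set, so the depth is at most $d$. An active call stores $C$, $i$, $x$, $c$, the number $b_{|C|}\leq(q+1)^d$, and $\Oh(1)$ bits, which makes a constant number of words in total. Each call makes at most $dm$ recursive calls and takes $\Oh(m)$ steps of its own. Hence there are $\Oh(m^d)$ calls and $\Oh(m^{d+1})$ steps.

For the renaming, view this output as a string of $L\leq d\min\{m,b_0\}$ elements. Use the ground set $\{1,\dots,L\}$, and print in place of each element the position of its first occurrence in the string. Finding $L$ takes one extra run of $\Scan(\emptyset)$, and so does finding each position. These $\Oh(m)$ extra runs all reuse the same space.
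\end{proof}

Correctness is now immediate.

\begin{lemma}\label{lem:hs}
The families $\F$ and $\F^{(k)}$ have the same $k$-hitting sets.
\end{lemma}

\begin{proof}
A hitting set of $\F$ hits every sublist. If $|S|\leq k$ and some member of $\F$ avoids $S$, then the first such member belongs to $\F^{(k)}$ by Lemma~\ref{lem:first}.
\end{proof}

The answer depends neither on the names of the elements nor on elements that lie in no set. Observation~\ref{obs:size} and Lemmas~\ref{lem:space} and~\ref{lem:hs}, with $q=k$, thus give the main theorem.

\begin{theorem}\label{thm:hs}
There is a logspace kernelization for \dHSk with running time $\Oh(|\F|^{d+2})$ whose output has parameter $k$, at most $1+k+\dots+k^d\leq(k+1)^d$ sets, and at most $d(k+1)^d$ elements.
\end{theorem}

Without the renaming, which~\cite{FK} treats as a separate step, the time is $\Oh(|\F|^{d+1})$ and the output is a subfamily of $\F$ with exactly the same $k$-hitting sets.

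\section{Logspace kernel for Set Packing}\label{sec:sp}

\problembox{\dSPk}{A ground set $U$, a family $\F$ of sets with at most $d$ elements of $U$ each, and an integer $k\geq 1$.}{Does $\F$ contain a $k$-packing?}

Only the value of $q$ changes. We may assume that all sets are non-empty. Indeed, if $\emptyset$ occurs in $\F$, then we skip its occurrences and lower $k$ by one; should $k$ become $0$, we output the empty family with parameter $0$.

\begin{lemma}\label{lem:sp}
Let $q=d(k-1)$. Then $\F$ contains a $k$-packing if and only if $\F^{(q)}$ does.
\end{lemma}

\begin{proof}
A packing in $\F^{(q)}$ is one in $\F$. For the converse we use the usual exchange argument for representative families. Take a $k$-packing in $\F$ whose sum of indices is minimum. Let $F_i$ be any of its members and let $S$ be the union of the others, so that $|S|\leq q$. Then $F_i$ is the first set avoiding $S$, since an earlier one could replace it and lower the sum. By Lemma~\ref{lem:first} it belongs to $\F^{(q)}$. Hence the entire packing is kept.
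\end{proof}

Together with Observation~\ref{obs:size} and Lemma~\ref{lem:space} this proves the following.

\begin{theorem}\label{thm:sp}
There is a logspace kernelization for \dSPk with running time $\Oh(|\F|^{d+2})$ whose output has at most $(d(k-1)+1)^d$ sets and at most $d(d(k-1)+1)^d$ elements.
\end{theorem}

\section{Linear-time kernels for Hitting Set and Set Packing}\label{sec:lin}

When memory is available, all calls of $\Scan$ can share one pass over the input, with one counter for each argument $C$. We locate the counters by radix sort, following van Bevern and Smirnov~\cite{BS}.

\begin{lemma}\label{lem:lin}
Both outputs described in Lemma~\ref{lem:space} can be computed in $\Oh(n+m)$ time.
\end{lemma}

\begin{proof}
List the at most $2^dm$ pairs $(C,i)$ with $C\subseteq F_i$, writing $C$ as an increasing tuple padded with zeros to length $d$. Radix sort groups the pairs by $C$ in $\Oh(n+m)$ time. Give each group a counter $c_C=0$ and each pair a pointer to its counter.

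For $i=1,\dots,m$, go through the subsets $C$ of $F_i$ in order of decreasing size. Mark $(C,i)$ and increment $c_C$ if $c_C<b_{|C|}$ and $(C\cup\{x\},i)$ is marked for every $x\in F_i\setminus C$. This is the test of Definition~\ref{def:K}, so $(C,i)$ is marked exactly when $i\in K(C)$. Each index takes constant time. Finally, output the sets $F_i$ for which $(\emptyset,i)$ is marked. To rename their elements, record the first occurrences in an array of length $n$.
\end{proof}

Since the output is the same as before, Lemmas~\ref{lem:hs} and~\ref{lem:sp} apply unchanged.

\begin{theorem}\label{thm:lin}
There are linear-time kernelizations for \dHSk and \dSPk whose outputs have at most $(k+1)^d$ and $(d(k-1)+1)^d$ sets, respectively.
\end{theorem}

\section{Concluding remarks}\label{sec:conc}

The logspace and linear-time kernels for hitting and packing sets can all be taken to be one family $\F^{(q)}$, computed either by recursion or with a table, and Lemma~\ref{lem:first} accounts for the correctness of all four. For $d$-uniform families, at most $\binom{q+d}{d}$ sets can be the first to avoid some set of $q$ elements~\cite{Fra}, and a representative family of that size can be found by linear algebra~\cite{FLPS}. Fafianie and Kratsch asked whether this approach can be carried out in logarithmic space or linear time. Our argument does not settle that question.

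\end{document}
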